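\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Half}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\SLE}{\mathit{SLE}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Natural parametrization of $\SLE$ without two-point estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler and Zhou that the natural
parametrization of $\SLE_\kappa$ exists for every $\kappa<8$. Two-point
estimates are replaced by a one-point supermartingale and the change of
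variables formula for area.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A lattice path comes with a clock, the number of steps taken. If the paths of
a model have fractal dimension $d$, then on a lattice of mesh $1/n$ each step
should be given time $n^{-d}$. For simple random walk $d=2$, and the limiting
clock is the usual time of Brownian motion. For loop-erased random walk, and
for the other planar models that converge to Schramm's $\SLE_\kappa$
\cite{Schramm}, the Loewner equation supplies a different clock, half-plane
capacity, which does not count steps. The natural parametrization is the
continuum substitute for the number of steps.

Lawler and Sheffield \cite{LS} defined it through the Doob--Meyer
decomposition of an explicit supermartingale. The difficulty is to show that
this supermartingale is uniformly integrable over stopping times. They
established existence for $\kappa<4(7-\sqrt{33})$ by second moment estimates
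for the reverse Loewner flow. Lawler and Zhou \cite{LZ} reached all
$\kappa<8$. Their proof has two substantial inputs: Beffara's two-point upper
bound \cite{Beffara}, in the form given by Lawler and Werness \cite{LW}, and a
correlation inequality, which they derive from a study of two-sided radial and
chordal $\SLE$. Lawler and Rezaei gave another proof, which yields H\"older
continuity \cite{LR1}, and then identified the parametrization with Minkowski
content \cite{LR2}. Both papers rely on two-point estimates. There are also
constructions from the Gaussian free field, for $\kappa<4$ \cite{Benoist} and
for $\kappa=4$ \cite{MS}.

More recently, the preprint \cite{OAI} obtained a stretched exponential tail,
with exponent $2/(2-d)$, for area integrals of the stopped Green's function.
Zhan \cite{Zhan} used it to prove sharp exponential integrability of the
natural length. Such a tail bound also implies uniform integrability, and it
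is far more precise than what existence requires. We know it only from the
account in \cite[Section~2]{Zhan} and have not compared the proofs. The same
exponent underlies the area argument below, which may therefore have a
counterpart in \cite{OAI}.

Here we prove the theorems of \cite{LZ}, in a slightly stronger form, without
using any of these estimates. The proof never considers two points at once,
and it needs no change of measure, distortion estimate or regularity of the
curve. The required bound comes from one application of It\^o's formula, one
change of variables, and the inequality
$u^\theta v^{1-\theta}\le u+v$.

\subsection{Notation}

Fix $0<\kappa<8$ and put
\[
 a=\frac2\kappa,\qquad b=4a-1>0,\qquad d=1+\frac\kappa8,
 \qquad\text{so that}\qquad 2-d=\frac b{b+1}.
\]
Let $B$ be a standard Brownian motion with augmented filtration $\F_t$, and let
$U_t=-B_t$. For $z=x+iy$ in the upper half-plane $\Half$, the Loewner equation
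\[
 \partial_tg_t(z)=\frac a{g_t(z)-U_t},\qquad g_0(z)=z,
\]
has a solution up to a time $T_z\in(0,\infty]$. For $t<T_z$ write
\[
 Z_t=X_t+iY_t=g_t(z)-U_t,\qquad S_t=\frac{Y_t}{|Z_t|},\qquad
 J_t=\frac{|g_t'(z)|}{|Z_t|}.
\]
We display the dependence on $z$ only when needed. The map $z\mapsto Z_t(z)$ is
conformal from $H_t=\{z:T_z>t\}$ onto $\Half$, and $\hat f_t$ denotes its
inverse. The process $Y_t$ decreases, and it tends to $0$ as $t\uparrow T_z$ if
$T_z<\infty$. Thus the stopping times
$\sigma_k=k\wedge\inf\{t:Y_t\le1/k\}$ are smaller than $T_z$ and increase to
it. These facts, scaling, and the Markov property are all that we use about
$\SLE$; see \cite{Lbook}.

The Loewner equation and It\^o's formula give, for $t<T_z$,
\begin{gather}
 \partial_t\log Y_t=-\frac a{|Z_t|^2},\qquad
 \partial_t\log g_t'(z)=-\frac a{Z_t^2},\qquad
 d\log Z_t=\frac{a-\frac12}{Z_t^2}\,dt+\frac{dB_t}{Z_t},\label{flow}\\
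 d\log S_t=-\frac{bX_t^2+Y_t^2}{2|Z_t|^4}\,dt-\frac{X_t}{|Z_t|^2}\,dB_t.
 \label{angle}
\end{gather}
The Green's function and its local martingale, which go back to Rohde and
Schramm \cite{RS}, are
\[
 G(z)=y^{d-2}(y/|z|)^b,\qquad
 M_t(z)=|g_t'(z)|^{2-d}G(Z_t)=\bigl(|g_t'(z)|/Y_t\bigr)^{2-d}S_t^b.
\]
We set $M_t(z)=0$ for $T_z\le t\le\infty$. By \eqref{flow},
$\partial_t\log(|g_t'|/Y_t)=2aY_t^2/|Z_t|^4$. Since $2a(2-d)=b/2$, it follows
from \eqref{angle} that
\begin{equation}\label{logM}
 d\log M_t=-\frac{bX_t}{|Z_t|^2}\,dB_t-\frac12\,\frac{b^2X_t^2}{|Z_t|^4}\,dt,
 \qquad t<T_z,
\end{equation}
so $M_t$ is indeed a local martingale on $[0,T_z)$. Finally,
$(2-d)(b+1)=b$ gives the form of $M_t$ that we will exploit:
\begin{equation}\label{factor}
 M_t=(J_tS_t^b)^{2-d},\qquad t<T_z.
\end{equation}

\subsection{Review of natural parametrization}

Let $A$ denote area. For a bounded Borel set $D\subset\Half$, put
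\[
 \Psi_t(D)=\int_DM_t(z)\,dA(z).
\]
This is meant to be the expected amount of natural time that the curve has yet
to spend in $D$, given $\F_t$.

\begin{definition}[\cite{LS}]
The natural parametrization in $D$ is the adapted, increasing, continuous
process $\Theta_t(D)$ with $\Theta_0(D)=0$ for which $\Psi_t(D)+\Theta_t(D)$
is a martingale.
\end{definition}

Increasing is meant in the weak sense. There is at most one such process,
because a continuous martingale of finite variation is constant. Lawler and
Sheffield also introduced the approximations
\begin{equation}\label{sums}
 \Theta_{t,n}(D)=\sum_{1\le j\le t2^n}\int_\Half
 \bigl|\hat f_{(j-1)2^{-n}}'(w)\bigr|^d\,\phi(w2^{n/2})\,G(w)\,
 1\{\hat f_{(j-1)2^{-n}}(w)\in D\}\,dA(w),
\end{equation}
where $\phi$ is determined by $\E[M_1(w)]=G(w)(1-\phi(w))$.

We need the following textbook case of the Doob--Meyer theorem.

\begin{quoted}[{\cite[Chapter 1, Theorems 4.10 and 4.14]{KS}}]\label{DM}
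Let $\Psi_t$ be a continuous nonnegative supermartingale, for a filtration
satisfying the usual conditions, with $\E[\sup_t\Psi_t]<\infty$. Then there is
an adapted, increasing, continuous process $\Theta_t$ with $\Theta_0=0$ such
that $\Psi_t+\Theta_t$ is a uniformly integrable martingale.
\end{quoted}

\subsection{The Green's function in $L^2$ of area}

For fixed $z$, the variable $\sup_tM_t(z)$ is not integrable. At any one time,
however, $M_t$ can be large only on a set of small area. The second part of the
next lemma expresses this, and it takes the place of all the two-point
estimates. The first part is well known, and we include a proof.

\begin{lemma}\label{key}\leavevmode
\begin{itemize}
\item For each $z\in\Half$, almost surely,
\begin{equation}\label{vanish}
 \lim_{t\uparrow T_z}M_t(z)=0.
\end{equation}
\item For each bounded Borel set $D\subset\Half$ there is a random variable $V$
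with $\E[V]<\infty$ such that, almost surely,
\begin{equation}\label{L2}
 \int_DM_t(z)^2\,dA(z)\le V\qquad\text{for all }t.
\end{equation}
\end{itemize}
\end{lemma}

From now on $D$ is fixed, and we omit it from $\Psi$ and $\Theta$. For any
process $R$ we write $R^*=\sup_t|R_t|$.

\begin{corollary}\label{cor}
The process $\Psi_t$ is a supermartingale. It is continuous on $[0,\infty]$,
with $\Psi_\infty=0$, and $\Psi^*\in L^2(\Prob)$.
\end{corollary}

\begin{proof}
By \eqref{L2} and the Cauchy--Schwarz inequality, $(\Psi^*)^2\le A(D)V$.

By \eqref{vanish}, $M_t(z)$ is almost surely continuous on $[0,\infty]$. For
$\lambda>G(z)$, let $\tau_\lambda(z)=\inf\{t:M_t(z)\ge\lambda\}$. The processes
$M_{t\wedge\tau_\lambda\wedge\sigma_k}$ are martingales bounded by $\lambda$,
and hence so is their limit $M_{t\wedge\tau_\lambda}$. Letting
$\lambda\to\infty$, we see from Fatou's lemma that $M_t(z)$ is a
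supermartingale. By Fubini's theorem, so is $\Psi_t$.

Fubini's theorem also shows that, almost surely, $t\mapsto M_t(z)$ is
continuous on $[0,\infty]$ for almost every $z$. By \eqref{L2} the functions
$M_t$ are uniformly integrable on $D$, so Vitali's theorem gives the continuity
of $\Psi$.
\end{proof}

\subsection{The main theorems}

The two theorems below contain Theorems 1 and 2 of \cite{LZ}. There $D$ is a
bounded domain at positive distance from the real line, and the convergence is
in $L^1$ at each stopping time. Once Corollary~\ref{cor} is known, the proofs
are standard martingale theory. In particular, the second moment bound is the
Garsia--Neveu argument (see \cite{DellM}), and the identification of the sums
\eqref{sums} is from \cite{LS}.

\begin{theorem}\label{main}
Let $0<\kappa<8$ and let $D\subset\Half$ be a bounded Borel set. There is an
adapted, increasing, continuous process $\Theta_t(D)$ with $\Theta_0(D)=0$ such
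that $\Psi_t(D)+\Theta_t(D)$ is a martingale. It satisfies
$\E[\Theta_\infty(D)]=\int_DG\,dA$ and $\E[\Theta_\infty(D)^2]<\infty$, and
\[
 \lim_{n\to\infty}\E\Bigl[\sup_{t\ge0}|\Theta_{t,n}(D)-\Theta_t(D)|^2\Bigr]=0.
\]
In particular, $\E|\Theta_{T,n}(D)-\Theta_T(D)|\to0$ for every stopping time
$T\le\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} given Lemma \ref{key}]
Existence follows from Corollary~\ref{cor} and Theorem~\ref{DM}. Since
$\Psi_\infty=0$, optional stopping gives
\begin{equation}\label{potential}
 \Psi_T=\E[\Theta_\infty-\Theta_T\mid\F_T]
\end{equation}
for every stopping time $T\le\infty$. The case $T=0$ is the formula for the
mean. The case $T=\inf\{t:\Theta_t\ge r\}$ gives
\[
 \E[(\Theta_\infty-r)^+]=\E[\Psi_T]\le\E[\Psi^*;\,\Theta_\infty\ge r].
\]
Integrating over $0<r<c$, we get
$\frac12\E[(\Theta_\infty\wedge c)^2]\le\E[\Psi^*(\Theta_\infty\wedge c)]$.
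By the Cauchy--Schwarz inequality and monotone convergence,
$\|\Theta_\infty\|_2\le2\|\Psi^*\|_2<\infty$.

Now let $h=2^{-n}$. By scaling, $\E[M_h(w)]=G(w)(1-\phi(w/\sqrt h))$. The
Markov property at time $s$ and the substitution $z=\hat f_s(w)$ then give
\begin{align*}
 \E[\Psi_s-\Psi_{s+h}\mid\F_s]
 &=\int_{D\cap H_s}|g_s'(z)|^{2-d}\,G(Z_s(z))\,\phi(Z_s(z)/\sqrt h)\,dA(z)\\
 &=\int_\Half|\hat f_s'(w)|^d\,G(w)\,\phi(w/\sqrt h)\,
   1\{\hat f_s(w)\in D\}\,dA(w).
\end{align*}
Put $\Delta_j=\Theta_{jh}-\Theta_{(j-1)h}$ and $\Delta^*=\sup_j\Delta_j$. By
\eqref{potential}, the $j$th term of \eqref{sums} is
$\E[\Delta_j\mid\F_{(j-1)h}]$. Therefore $\xi_k=\Theta_{kh}-\Theta_{kh,n}$ is a
martingale in $k$, and
\[
 \E[\xi_k^2]\le\sum_j\E[\Delta_j^2]\le\E[\Delta^*\Theta_\infty].
\]
Since $\sup_t|\Theta_{t,n}-\Theta_t|\le\xi^*+\Delta^*$ and
$\Delta^*\le\Theta_\infty$, Doob's inequality yields
\[
 \E\Bigl[\sup_t|\Theta_{t,n}-\Theta_t|^2\Bigr]\le10\,\E[\Delta^*\Theta_\infty].
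\]
The process $\Theta$ is continuous and has a finite limit, so it is uniformly
continuous and $\Delta^*\to0$ almost surely as $n\to\infty$. The right-hand
side tends to $0$ by dominated convergence.
\end{proof}

The same lemma gives the description of $\Theta$ as a conformal Minkowski
measure.

\begin{theorem}\label{main2}
Let $0<\kappa<8$ and let $D\subset\Half$ be a bounded Borel set with
$0\notin\overline D$. Put
\[
 \Theta_t^\epsilon(D)=\epsilon^{d-2}
 A\Bigl\{z\in D:\sup_{0\le s\le t}M_s(z)\ge\epsilon^{d-2}\Bigr\}.
\]
Then
\[
 \lim_{\epsilon\downarrow0}
 \E\Bigl[\sup_{0\le t\le\infty}|\Theta_t^\epsilon(D)-\Theta_t(D)|^2\Bigr]=0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2} given Lemma \ref{key}]
Since $G(z)\le|z|^{d-2}$, we may assume that
$\lambda:=\epsilon^{d-2}>\sup_DG$. For $t<\infty$ we have
$\Theta_t^\epsilon=\lambda A\{z\in D:\tau_\lambda(z)\le t\}$, and this tends to
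$\Theta^\epsilon_\infty$ as $t\to\infty$. The process $\Theta^\epsilon$ has no
jumps. Indeed, $M_t$ is real analytic and nonconstant on the connected set
$H_t$, so $\{z:M_t(z)=\lambda\}$ has zero area. Let
\[
 R_t=\int_DM_t(z)\,1\{\tau_\lambda(z)\le t\}\,dA(z),\qquad
 C_t=\Theta_t-\Theta_t^\epsilon.
\]
By \eqref{L2}, $(R^*)^2\le V\,A\{z\in D:\tau_\lambda(z)<\infty\}$. This area
tends to $0$ as $\lambda\to\infty$, because $M^*(z)<\infty$ for almost every
$z$. Hence $\|R^*\|_2\to0$ by dominated convergence.

The process
$\Psi_t-R_t+\Theta_t^\epsilon=\int_DM_{t\wedge\tau_\lambda(z)}(z)\,dA(z)$ is a
bounded continuous martingale. Subtracting it from $\Psi_t+\Theta_t$, we see
that $L=R+C$ is a continuous martingale, bounded in $L^2$, with
$L_\infty=C_\infty$. Since $C_0=0$, integration by parts gives
\[
 C_\infty^2=L_\infty C_\infty
 =\int_0^\infty C\,dL+\int_0^\infty R\,dC+\tfrac12C_\infty^2.
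\]
The stochastic integral has mean zero, since $C^*$ and
$\langle L\rangle_\infty^{1/2}$ are in $L^2$. As $R\ge0$ and $\Theta^\epsilon$
is increasing, we obtain $\E[C_\infty^2]\le2\,\E[R^*\Theta_\infty]\to0$. By
Doob's inequality, $\|C^*\|_2\le2\|C_\infty\|_2+\|R^*\|_2\to0$.
\end{proof}

\subsection{Outline of the paper}

Only Lemma~\ref{key} remains to be proved. Section~\ref{anglesec} shows that
$S_t$ is small when $Y_t$ is small, and deduces \eqref{vanish}.
Section~\ref{areasec} proves \eqref{L2}.

\section{The angle at a single point}\label{anglesec}

The supermartingale in the next proof is of a familiar kind. Products of powers
of $Y_t$, $S_t$ and the derivative have been used since \cite{RS}; compare
\cite[Lemma~5.15]{Ldim} for the reverse flow. Yuan \cite{Yuan} obtains
estimates uniform in time by running the forward flow from a grid of points,
which is similar in spirit to our use of the lemma.

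\begin{lemma}\label{small}
For every $p>0$ there is $\zeta=\zeta(p,\kappa)\in(0,1)$ such that, for all
$z=x+iy\in\Half$,
\[
 W(z):=\sup_{t<T_z}S_t^p\,Y_t^{-\zeta}
 \qquad\text{satisfies}\qquad \E[W(z)]\le2y^{-\zeta}.
\]
\end{lemma}

\begin{proof}
Since $S_t\le1$, decreasing $p$ only increases $W$, so we may assume that
$2p<b$. Let $N_t=S_t^{2p}Y_t^{-2\zeta}$. By \eqref{flow}, \eqref{angle} and
It\^o's formula,
\[
 \frac{dN_t}{N_t}
 =\frac{[2a\zeta-p(b-2p)]\,X_t^2+[2a\zeta-p]\,Y_t^2}{|Z_t|^4}\,dt
  -\frac{2pX_t}{|Z_t|^2}\,dB_t.
\]
Choose $\zeta\in(0,1)$ so small that both brackets are negative. Then each
$N_{t\wedge\sigma_k}$ is a bounded positive supermartingale. The maximal
inequality and the limit $k\to\infty$ give $\Prob\{W>r\}\le N_0/r^2$. Hence
\[
 \E[W]\le\int_0^\infty\min\{1,N_0/r^2\}\,dr=2\sqrt{N_0}\le2y^{-\zeta}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{vanish}]
Let $I=\int_0^{T_z}|Z_t|^{-2}\,dt$, so that $Y_{T_z-}=ye^{-aI}$. If
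$T_z<\infty$, then $Y_{T_z-}=0$ and $I=\infty$. On the event
$\{T_z=\infty,\ I<\infty\}$, \eqref{flow} shows that $\log Z_t$ almost surely
has a finite limit. Then $|Z_t|$ is bounded, which contradicts $I<\infty$.
Thus, almost surely, $I=\infty$ and $Y_t\to0$ as $t\uparrow T_z$.

By Lemma~\ref{small}, $S_t^p\le WY_t^\zeta\to0$, so $X_t^2/|Z_t|^2\to1$. The
local martingale term in \eqref{logM} therefore has infinite total quadratic
variation. By the law of large numbers for Brownian motion, it is negligible
compared with its quadratic variation, and so $\log M_t\to-\infty$.
\end{proof}

\section{Proof of (\ref{L2})}\label{areasec}

The quantity $J_t^2$ is the Jacobian of $\log Z_t$, which maps $H_t$
conformally onto a strip. The strip has infinite area, but any positive power
of $Y_t$ makes the integral over $D$ finite. The factor $S_t^b$ in
\eqref{factor} pays for that power, by Lemma~\ref{small}. Comparing powers of a
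derivative with area in this way is a classical device in conformal mapping;
see \cite{Pom}.

\begin{proof}[Proof of \eqref{L2}]
Take $\zeta$ and $W$ from Lemma~\ref{small} with $p=2b^2$, and put
$\delta=\zeta/b$. By \eqref{factor} and $2-d=b/(b+1)$, for $z\in H_t$,
\[
 M_t^2=\bigl(J_t^2\,Y_t^\delta\bigr)^{b/(b+1)}
       \bigl(S_t^{2b^2}\,Y_t^{-\zeta}\bigr)^{1/(b+1)}
 \le J_t^2\,Y_t^\delta+W(z).
\]
Choose $m$ with $D\subset\{x+iy:|x|<m,\ 0<y<m\}$. Since $Y_t(z)\le\Im z$, the
map $Z_t$ sends $D\cap H_t$ injectively into the strip $\{0<\Im w<m\}$, with
Jacobian $|g_t'|^2$. The substitution $w=Z_t(z)$ gives the deterministic bound
\[
 \int_{D\cap H_t}J_t^2\,Y_t^\delta\,dA
 \le\int_0^m\!\!\int_{-\infty}^\infty\frac{v^\delta}{u^2+v^2}\,du\,dv
 =\frac{\pi m^\delta}\delta.
\]
As $M_t$ vanishes off $H_t$, \eqref{L2} holds with
\[
 V=\frac{\pi m^\delta}\delta+\int_DW(z)\,dA(z).
\]
Finally, $\E[V]\le\pi m^\delta/\delta+2\int_D(\Im z)^{-\zeta}\,dA(z)<\infty$,
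because $\zeta<1$.
\end{proof}

\end{document}
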